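\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{char}

\begin{document}
\title[Concurrent lines and anticanonical curves]{Concurrent lines and anticanonical curves on del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Luijk and Winter showed, with the help of a computer, that a point on a del Pezzo surface of degree one lies on at most ten exceptional curves, with two exceptions: the bound is sixteen on the ramification curve of the bi-anticanonical map in characteristic~2, and twelve outside that curve in characteristic~3. We give a short proof by hand. Restricting divisor classes to the anticanonical curve through the point, we find that eleven concurrent exceptional curves force this cubic curve to have at least $p^3$ points of $p$-torsion, for $p=2$ or $p=3$. The same method shows that the bounds are sharp in every characteristic, including the case in characteristic~5 that van Luijk and Winter left open.
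\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. A smooth projective surface $X$ over $k$ is a del Pezzo surface of degree $d$ if $-K_X$ is ample and $K_X^2=d$. Its exceptional curves, or lines, are the irreducible curves $e$ with $e^2=e\cdot K_X=-1$. How many of them can pass through one point? In degree 3 the answer is three of the 27 lines, and in degree 2 it is four of the 56. In both cases the upper bound can be read off from intersection numbers.

From now on $X$ has degree 1. Among its 240 exceptional curves there are sixteen that meet pairwise, but intersection numbers no longer give the answer, which depends on the characteristic. Let $\varphi$ be the morphism given by $|-2K_X|$; it has degree two onto a quadric cone in $\PP^3$. The purpose of this article is to give a simple proof of the following two results of van Luijk and Winter \cite[Theorems 1.1 and 1.2]{vLW}.

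\begin{theorem}\label{thm1}
A point on the ramification curve of $\varphi$ lies on at most ten exceptional curves if $\ch k\neq2$, and on at most sixteen if $\ch k=2$.
\end{theorem}

\begin{theorem}\label{thm2}
A point of $X$ outside the ramification curve of $\varphi$ lies on at most ten exceptional curves if $\ch k\neq3$, and on at most twelve if $\ch k=3$.
\end{theorem}

The proof in \cite{vLW} starts from the classification in \cite{WvL} of the Weyl group orbits of sets of pairwise intersecting exceptional curves. This reduces the problem to two configurations of plane curves, which are excluded by factoring large determinants and computing Gr\"obner bases. Both stages use a computer. A geometric argument for the weaker bound twelve in Theorem~\ref{thm1}, for $\ch k\ne 2$, is given in \cite[Remark 3.1]{vLW}, where it is attributed to Lubbes.

The examples in \cite[Example 4.1]{SvL} and \cite[Section 5]{vLW} attain all the bounds except that of Theorem~\ref{thm2} in characteristic 5, a case still listed as open in \cite[Section 2]{DFIW}. Our method gives examples in all cases.

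\begin{theorem}\label{thm3}
Over every algebraically closed field, the bounds in Theorems \ref{thm1} and~\ref{thm2} are attained.
\end{theorem}

The proofs use one homomorphism $\chi$, from the lattice $K_X^\perp\cong E_8$ to the group $G$ of smooth points on the anticanonical curve through the given point $P$. The exceptional curves through $P$ correspond to the roots that $\chi$ sends to $P$, and $\chi$ sends no root to zero. If more than ten roots are sent to $P$, we find a sublattice $A_1^6$ or $A_2^4$ generated by such roots. The vectors that glue this sublattice into $E_8$ are roots again, so they survive in $G$. This gives $\#G[2]\geq8$ or $\#G[3]\geq27$, which is possible only for a cuspidal cubic in characteristic 2 or 3, respectively.

The homomorphism $\chi$ is classical. It is the specialization to a fiber of the Mordell--Weil lattice \cite{Sh} of the associated elliptic surface, and it is the period point of an anticanonical pair. The meaning of the roots in its kernel, and the reconstruction of a surface from it (Proposition~\ref{converse}), are known from work such as \cite{Lo,Ha,McM}. The closest earlier argument is that of Desjardins and Winter \cite{DW}, announced in \cite[Remark 5.6]{vLW}: they specialize linear relations between concurrent lines to show that a point on nine lines is torsion. The configurations of roots that we meet also occur in \cite{WvL,vLW,DFIW}, but we derive what we need about them directly. The step that we add is to evaluate $\chi$ on the glue vectors, that is, on lines that do \emph{not} contain $P$. It replaces the computations in \cite[Propositions 3.6 and 4.6]{vLW}.

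Section~\ref{sec:hom} introduces $\chi$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:on} and~\ref{sec:off}, and the examples for Theorem~\ref{thm3} are in Section~\ref{sec:ex}. No computer calculation is used, either here or in the results that we rely on.

\section{Restriction to an anticanonical curve}\label{sec:hom}

In this section we translate the problem into one about roots. We use the following three standard facts, valid in every characteristic.

\smallskip

\noindent\textbf{(A)} \cite[Theorems 23.9 and 26.2]{Man}. Let $\Lambda=K_X^\perp\subset\Pic X$, and let $\ip{\cdot}{\cdot}$ be minus the intersection pairing. Then $\Lambda$ is the lattice $E_8$: it is even, unimodular, and positive definite of rank 8. A \emph{root} is an element $r\in\Lambda$ with $\ip rr=2$. The map $e\mapsto e+K_X$ is a bijection from the exceptional curves to the roots.

\smallskip

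\noindent\textbf{(B)} \cite[Theorem III.3.5]{Ko}; see also \cite[Section 2.2]{DW}. The surface $X$ is given in the weighted projective space $\PP(2,3,1,1)$, with coordinates $x,y,z,w$, by an equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
where $a_i\in k[z,w]$ is homogeneous of degree $i$. The anticanonical curves, that is, the members of the pencil $|-K_X|$, are obtained by fixing $(z:w)$. Each is a Weierstrass cubic, hence integral, with origin the base point $O=(1:1:0:0)$. The morphism $\varphi$ forgets $y$, so its ramification curve is given by $2y+a_1x+a_3=0$.

\smallskip

\noindent\textbf{(C)} The smooth points of a Weierstrass cubic $F$ form a group $G$ with zero element $O$ and inverse $(x,y)\mapsto(x,-y-a_1x-a_3)$, and $Q\mapsto[Q]-[O]$ identifies $G$ with $\Pic^0F$. The group $G$ is an elliptic curve if $F$ is smooth, is $k^*$ if $F$ is nodal, and is $(k,+)$ if $F$ is cuspidal. Hence, for a prime $p$, we have $\#G[p]\leq p^2$ unless $F$ is cuspidal and $\ch k=p$ \cite[Proposition III.2.5 and Corollary III.6.4]{Si}.

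\smallskip

Note that roots $r\neq\pm s$ satisfy $\ip rs\in\{-1,0,1\}$, and that $r-s$ is a root if $\ip rs=1$.

Let $F$ be an anticanonical curve, with group $G$. Classes in $\Lambda$ have degree zero on~$F$, so restriction gives a homomorphism
\[
\chi=\chi_F\colon\Lambda\longrightarrow\Pic^0F=G.
\]

\begin{proposition}\label{noroot}
Every exceptional curve $e$ meets $F$ in a single point. This point is smooth on $F$ and equals $\chi(e+K_X)$. Moreover, the kernel of $\chi$ contains no root.
\end{proposition}

\begin{proof}
The curves $e$ and $F$ are integral and distinct, with $e\cdot F=1$. So they meet transversally in a single point $Q$, which is smooth on $F$. In the same way, any other anticanonical curve cuts out the divisor $O$ on $F$. Hence $e+K_X$ restricts to $[Q]-[O]$.

By (A), it remains to show that $e$ does not contain $O$. If it did, the anticanonical curve through a second point of $e$ would meet $e$ in two points, contrary to what we just proved.
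\end{proof}

Until the end of Section~\ref{sec:off}, we fix a point $P\in X(k)$ that lies on at least one exceptional curve. By Proposition~\ref{noroot} we have $P\neq O$. We take $F$ to be the anticanonical curve through $P$, so that $P$ is a nonzero element of $G$, and we set
\[
S=\{r\in\Lambda \mid r\text{ is a root and }\chi(r)=P\}.
\]

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[(i)] Exactly $\#S$ exceptional curves contain $P$.
\item[(ii)] For distinct $r,s\in S$ we have $\ip rs\leq0$.
\item[(iii)] The point $P$ is on the ramification curve if and only if $2P=0$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (A) and Proposition~\ref{noroot}. If $r,s\in S$ had $\ip rs=1$, then $r-s$ would be a root in the kernel of $\chi$; this gives (ii). By (B) and (C), both conditions in (iii) say that $2y+a_1x+a_3$ vanishes at $P$.
\end{proof}

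\section{Proof of Theorem \ref{thm1}}\label{sec:on}

In this section $P$ is on the ramification curve, so it has order 2 in $G$. We first describe $S$ (Lemma~\ref{orth}), and then show that a large set $S$ produces many 2-torsion points (Proposition~\ref{key1}).

\begin{lemma}\label{orth}
We have $S=\{\pm r_1,\ldots,\pm r_n\}$ for pairwise orthogonal roots $r_1,\ldots,r_n$. In particular, $\#S=2n\leq16$.
\end{lemma}

\begin{proof}
From $P=-P$ we get $S=-S$. For $r,s\in S$ with $r\neq\pm s$, Lemma~\ref{basic}~(ii) then gives both $\ip rs\leq0$ and $\ip r{-s}\leq0$.
\end{proof}

\begin{proposition}\label{key1}
If $\#S>10$, then $\#G[2]\geq8$.
\end{proposition}

\begin{proof}
We have $n\geq6$. Set $M=\Z r_1\oplus\cdots\oplus\Z r_6$ and $N=\{v\in\Lambda\mid 2v\in M\}$. Multiplication by 2 identifies $N/M$ with the kernel of the map $M/2M\to\Lambda/2\Lambda$. The pairing modulo 2 is nondegenerate on $\Lambda/2\Lambda\cong\F_2^8$ and vanishes on the image of this map, so the image has dimension at most 4. Therefore $\#(N/M)\geq4$.

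A nonzero class in $N/M$ has a representative
\[
v=\tfrac12\sum_{i\in I}r_i,\qquad\emptyset\neq I\subset\{1,\ldots,6\}.
\]
Since $\ip vv=\#I/2$ is an even integer, we have $\#I=4$. So $v$ is a root, and $2\chi(v)=4P=0$. For $i\in I$ we have $\ip v{r_i}=1$, so $v-r_i$ is a root as well. By Proposition~\ref{noroot}, neither $\chi(v)$ nor $\chi(v)-P$ is zero.

As $\chi(M)=\{0,P\}$, this shows that $\chi$ induces an injective homomorphism from $N/M$ to $G[2]/\{0,P\}$. Hence $\#G[2]\geq4\cdot2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By Lemmas \ref{basic} and \ref{orth}, the number of exceptional curves through $P$ is $\#S\leq16$. If $\ch k\neq2$, then $\#G[2]\leq4$ by (C), so $\#S\leq10$ by Proposition~\ref{key1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:off}

In this section $P$ is outside the ramification curve, so $2P\neq0$. As before, we first describe $S$ (Lemmas \ref{twelve} and~\ref{fourA2}), and then produce torsion points (Proposition~\ref{key2}).

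No two elements of $S$ are opposite, so distinct $r,s\in S$ satisfy $\ip rs\in\{0,-1\}$. We make $S$ into a graph by joining $r$ and $s$ when $\ip rs=-1$. Different connected components span orthogonal subspaces of $\Lambda\otimes\mathbb R$. Let $d$ be the dimension of the span of $S$, and let $m$ be the number of components that are linearly dependent. The next lemma uses a standard argument on vectors with nonpositive inner products; compare \cite[Chapter V, \S3.5]{Bo}.

\begin{lemma}\label{twelve}
We have $\#S=d+m$ and $2m\leq d\leq8$. In particular, $\#S\leq12$.
\end{lemma}

\begin{proof}
Let $\sum c_rr=0$ be a real linear relation between the elements of one component, and set $u=\sum|c_r|r$. By Lemma~\ref{basic}~(ii),
\[
\ip uu=\sum_{r,s}|c_rc_s|\ip rs\leq\sum_{r,s}c_rc_s\ip rs=0,
\]
so $u=0$. If $c_s=0$ for some $s$, then $\ip us=0$ shows that $c_r=0$ for all neighbors $r$ of $s$, and by connectedness the relation is trivial. So the relations within a component form a space of dimension at most one, which gives $\#S=d+m$. No two elements of $S$ are proportional, so a dependent component spans a space of dimension at least 2. This gives $2m\leq d$.
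\end{proof}

\begin{lemma}\label{fourA2}
If $\#S>10$, then $3P=0$, and $S$ contains four mutually orthogonal pairs $\{r_i,s_i\}$ with $\ip{r_i}{s_i}=-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{twelve} we have $d=8$ and $m\geq3$. Consider a path $r,s,t$ on three distinct vertices of the graph. Since $\ip{r+s+t}{r+s+t}=2+2\ip rt$, there are two possibilities:
\begin{enumerate}
\item[(a)] $\ip rt=-1$, and $r+s+t=0$;
\item[(b)] $\ip rt=0$, and $r+s+t$ is a root. In this case $r,s,t$ are linearly independent, as their Gram determinant is 4.
\end{enumerate}
Since $3m>8$, some dependent component spans only a plane. It contains a path of type (a), and applying $\chi$ gives $3P=0$. But then there are no paths of type (b) at all, since $r+s+t$ would be a root in the kernel of $\chi$. Thus an edge $\{r,s\}$ can only be extended by the vertex $-r-s$, and every component is a single vertex, an edge, or a triangle with sum zero.

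As $m\geq3$, there are three triangles, and we choose an edge in each. The remaining components together span a plane, so either they contain an edge, and we are done, or they are two single vertices. In the second case these two vertices and the three chosen pairs generate a sublattice of rank 8 and determinant $3^3\cdot2^2$. This is impossible, because $\Lambda$ is unimodular, so the determinant is the square of the index.
\end{proof}

\begin{proposition}\label{key2}
If $\#S>10$, then $\#G[3]\geq27$.
\end{proposition}

\begin{proof}
With the pairs of Lemma~\ref{fourA2}, set $M_i=\Z r_i\oplus\Z s_i$ and $M=M_1\oplus\cdots\oplus M_4$. Each $M_i$ has determinant 3, so $\#(\Lambda/M)=9$. The vector $\omega_i=\frac13(2r_i+s_i)$ satisfies
\[
\ip{\omega_i}{r_i}=1,\qquad\ip{\omega_i}{s_i}=0,\qquad\ip{\omega_i}{\omega_i}=\tfrac23,
\]
so $0,\omega_i,-\omega_i$ represent the three classes of the dual lattice $M_i^*$ modulo $M_i$. Since $\Lambda\subset M_1^*\oplus\cdots\oplus M_4^*$, a nonzero class in $\Lambda/M$ has a representative
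\[
v=\sum_{i\in I}\varepsilon_i\omega_i,\qquad\emptyset\neq I\subset\{1,2,3,4\},\quad\varepsilon_i=\pm1.
\]
Since $\ip vv=\frac23\#I$ is an integer, we have $\#I=3$. So $v$ is a root, and $3\chi(v)=\sum_{i\in I}\varepsilon_i\chi(2r_i+s_i)=0$, because $3P=0$. For $i\in I$, the roots $\varepsilon_ir_i$ and $\varepsilon_i(r_i+s_i)$ both have inner product 1 with $v$, so $v-\varepsilon_ir_i$ and $v-\varepsilon_i(r_i+s_i)$ are roots as well. By Proposition~\ref{noroot}, none of $\chi(v)$, $\chi(v)-\varepsilon_iP$, and $\chi(v)-2\varepsilon_iP$ is zero.

As $\chi(M)=\{0,P,2P\}$, this shows that $\chi$ induces an injective homomorphism from $\Lambda/M$ to $G[3]/\{0,P,2P\}$. Hence $\#G[3]\geq9\cdot3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
By Lemmas \ref{basic} and \ref{twelve}, the number of exceptional curves through $P$ is $\#S\leq12$. If $\ch k\neq3$, then $\#G[3]\leq9$ by (C), so $\#S\leq10$ by Proposition~\ref{key2}.
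\end{proof}

\begin{remark}
Together with (C), Propositions \ref{key1} and \ref{key2} show a little more: if a point of $X$ lies on more than ten exceptional curves, then the anticanonical curve through it is cuspidal.
\end{remark}

\section{Examples}\label{sec:ex}

In this section we prove Theorem~\ref{thm3}. The first step is a well-known converse to Proposition~\ref{noroot} (compare \cite{Ha,McM}), which allows us to specify a surface by giving a homomorphism.

\begin{proposition}\label{converse}
Let $F$ be a Weierstrass cubic over $k$ with origin $O$ and group $G$, and let $\psi\colon E_8\to G$ be a homomorphism with no root in its kernel. Then $F$ is an anticanonical curve on a del Pezzo surface of degree one with base point $O$, in such a way that $\chi_F=\psi$ under an isometry $\Lambda\cong E_8$.
\end{proposition}

\begin{proof}
Let $H$ be the lattice with orthogonal basis $l,e_1,\ldots,e_8$, where $l^2=1$ and $e_i^2=-1$, and set $\kappa=-3l+\sum e_i$. Then $H=\kappa^\perp\oplus\Z\kappa$, and we identify $\kappa^\perp$, with the sign of the pairing reversed, with $E_8$. Extend $\psi$ to a homomorphism $H\to\Pic F$ by $\psi(-\kappa)=[O]$, so that $\deg\psi(D)=-\kappa\cdot D$ for all $D\in H$. By Riemann--Roch, we have $\psi(e_i)=[P_i]$ for a smooth point $P_i$, and the class $\psi(l)$ of degree 3 embeds $F$ as a cubic in $\PP^2$.

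Suppose that two of the $P_i$ coincide, or three are on a line, or six are on a conic, or all are on a cubic that is singular at one of them (and hence differs from $F$). By B\'ezout's theorem, after renumbering, $\psi$ then vanishes on
\[
e_1-e_2,\quad l-e_1-e_2-e_3,\quad 2l-e_1-\cdots-e_6,\quad\text{or}\quad 3l-2e_1-e_2-\cdots-e_8,
\]
respectively. These are roots, so none of this happens. Therefore the blow-up $X$ of $\PP^2$ in $P_1,\ldots,P_8$ is a del Pezzo surface of degree one \cite[II, Th\'eor\`eme 1]{De}. The strict transform of $F$ is an anticanonical curve isomorphic to $F$, and the restriction map $\Pic X=H\to\Pic F$ agrees with $\psi$ on the basis. In particular $-K_X$ restricts to $[O]$, so $O$ is the base point.
\end{proof}

By Lemma~\ref{basic}, if $\psi$ sends $n\geq1$ roots to a point $P$, then $P$ lies on $n$ exceptional curves of this surface, and it is on the ramification curve exactly when it has order~2. One construction now gives all but one of the homomorphisms that we need.

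\begin{lemma}\label{construction}
Let $(p,a,n)$ be one of $(2,5,16)$, $(3,3,12)$, $(5,2,10)$. There is a homomorphism $\psi_p\colon E_8\to\F_p^{\,a}$ that has no root in its kernel and takes the same value on $n$ distinct roots.
\end{lemma}

\begin{proof}
Set $m=8/(p-1)$. The lattice $E_8$ contains an orthogonal sum $M$ of $m$ root lattices of type $A_{p-1}$. For $p=2$, take the roots $\epsilon_{2i-1}\pm\epsilon_{2i}$ in the usual coordinates. For $p=5$, delete the node with coefficient 5 from the extended Dynkin diagram of~$E_8$. For $p=3$, deleting a node in the same way gives first $E_6\oplus A_2\subset E_8$ and then $A_2^3\subset E_6$. Since $M^*/M\cong\F_p^{\,m}$, we have $pE_8\subset M$ and $E_8/M\cong\F_p^{\,m/2}$.

Let $h\colon M\to\F_p$ be the homomorphism that sends the simple roots $r_1,\ldots,r_8$ of $M$ to 1. We claim that $h$ extends to $E_8$. For odd $p$, an extension is $v\mapsto\frac12\ip\delta v \bmod p$, where $\delta$ is the sum of the positive roots of $M$. For $p=2$, write $v\in E_8$ as $\frac12\sum c_ir_i$ with $c_i\in\Z$. Then $\sum c_i^2=2\ip vv$ is even, so $h(2v)=0$. Thus $h$ is a linear form on the subspace $M/2E_8$ of $E_8/2E_8$, and it extends.

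Define $\psi_p\colon E_8\to\F_p\times E_8/M\cong\F_p^{\,a}$ by $v\mapsto(h(v),v\bmod M)$. A root outside $M$ has nonzero second coordinate. A root in $M$ is, up to sign, a sum of between 1 and $p-1$ simple roots, so it has nonzero first coordinate. Finally, in each summand $A_{p-1}$, the $p-1$ simple roots and the negative of their sum all map to $(1,0)$. This gives $mp=n$ roots.
\end{proof}

\subsection{On the ramification curve}
The next two examples attain the bounds in Theorem~\ref{thm1}.

\begin{example}\label{exA}
Let $\ch k=2$ and let $F$ be cuspidal. Then $\F_2^5$ embeds in $G=(k,+)$. Proposition~\ref{converse}, applied to $\psi_2$, gives a point of order 2 on sixteen exceptional curves.
\end{example}

\begin{example}\label{exB}
Let $\ch k\neq2$ and let $F$ be smooth. Choose distinct points $P,T\in G$ of order 2, and a point $R\in G$ of prime order at least 11. Number the simple roots $\alpha_1,\ldots,\alpha_8$ of $E_8$ as in \cite[Planche VII]{Bo}. Thus $\alpha_2,\alpha_3,\alpha_4,\alpha_5$ form a diagram $D_4$ with center $\alpha_4$, the root $\alpha_7$ is orthogonal to these four, and the highest root has coefficients $(2,3,4,6,5,4,3,2)$. Define
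\[
\psi\Bigl(\sum n_i\alpha_i\Bigr)=(n_2+n_3+n_5+n_7)P+n_4T+(n_1+n_6+n_8)R.
\]
A positive root has $0\leq n_1+n_6+n_8\leq8$, so it can only be in the kernel if $n_1=n_6=n_8=0$ and $n_4$ is even. The positive roots with these properties are
\[
\alpha_2,\quad\alpha_3,\quad\alpha_5,\quad\alpha_7,\quad\alpha_2+\alpha_3+2\alpha_4+\alpha_5,
\]
and these five and their negatives all map to $P$. So the kernel contains no root, and Proposition~\ref{converse} gives a point of order 2 on ten exceptional curves.
\end{example}

\subsection{Outside the ramification curve}
The next two examples attain the bounds in Theorem~\ref{thm2}.

\begin{example}\label{exC}
Let $\ch k=3$ and let $F$ be cuspidal. Then $\F_3^3$ embeds in $G$, and $\psi_3$ gives a point of order 3 on twelve exceptional curves.
\end{example}

\begin{example}\label{exD}
Take $F$ smooth if $\ch k\neq5$, and cuspidal if $\ch k=5$. In both cases $\F_5^2$ embeds in $G$, and $\psi_5$ gives a point of order 5 on ten exceptional curves.
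\end{example}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Examples \ref{exA}--\ref{exD} cover both theorems in every characteristic.
\end{proof}

\begin{remark}
Sharpness in characteristic 5 can also be checked from an equation. The surface $y^2=x^3+z^5w+zw^5$ in $\PP(2,3,1,1)$ is smooth, since $z^5w+zw^5$ has six distinct zeros. Writing $u=z+\beta w$ with $\beta\in k$, it contains the ten exceptional curves
\begin{align*}
x&=u^2, & y&=(u+w)^3 &&\text{for }\beta^5+\beta=-1,\\
x&=u^2+w^2, & y&=u^3+3u^2w+2uw^2+4w^3 &&\text{for }\beta^5+\beta=0.
\end{align*}
Indeed, $y^2-x^3$ equals $u^5w+uw^5+w^6$ in the first row and $u^5w+uw^5$ in the second. All ten curves contain the point $(1:1:1:0)$, which is not on the ramification curve $y=0$.
\end{remark}

\begin{thebibliography}{DFIW24}

\bibitem[Bou68]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

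\bibitem[Dem80]{De} M. Demazure, Surfaces de Del Pezzo II--V, in \emph{S\'eminaire sur les singularit\'es des surfaces}, Lecture Notes in Math. 777, Springer, 1980.

\bibitem[DFIW24]{DFIW} J. Desjardins, Y. Fu, K. Isham, and R. Winter, Generalized Eckardt points on del Pezzo surfaces of degree 1, arXiv:2401.08800.

\bibitem[DW25]{DW} J. Desjardins and R. Winter, Torsion points and concurrent exceptional curves on del Pezzo surfaces of degree one, \emph{Canad. Math. Bull.} 68 (2025), 634--652.

\bibitem[Har85]{Ha} B. Harbourne, Blowings-up of $\PP^2$ and their blowings-down, \emph{Duke Math. J.} 52 (1985), 129--148.

\bibitem[Kol96]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Loo81]{Lo} E. Looijenga, Rational surfaces with an anti-canonical cycle, \emph{Ann. of Math.} 114 (1981), 267--322.

\bibitem[Man74]{Man} Yu. I. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, North-Holland, 1974.

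\bibitem[McM07]{McM} C. T. McMullen, Dynamics on blowups of the projective plane, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 105 (2007), 49--89.

\bibitem[Shi90]{Sh} T. Shioda, On the Mordell--Weil lattices, \emph{Comment. Math. Univ. St. Pauli} 39 (1990), 211--240.

\bibitem[Sil09]{Si} J. H. Silverman, \emph{The arithmetic of elliptic curves}, second edition, Springer, 2009.

\bibitem[SvL14]{SvL} C. Salgado and R. van Luijk, Density of rational points on del Pezzo surfaces of degree one, \emph{Adv. Math.} 261 (2014), 154--199.

\bibitem[vLW23]{vLW} R. van Luijk and R. Winter, Concurrent lines on del Pezzo surfaces of degree one, \emph{Math. Comp.} 92 (2023), 451--481; arXiv:1906.03162.

\bibitem[WvL21]{WvL} R. Winter and R. van Luijk, The action of the Weyl group on the $E_8$ root system, \emph{Graphs Combin.} 37 (2021), 1965--2064.

\end{thebibliography}

\end{document}
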